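# Heat kernel coefficients for compound media with an interface of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat kernel is studied for two homogeneous media separated by a smooth surface, across which the principal part of the operator jumps. The interface contribution to its trace is expressed through a single operator on this surface. This gives a complete small-time expansion with local coefficients. For a scalar field the coefficients up to $B_2$ are calculated for any shape, any dimension and any contrast between the media. The same coefficients are found for the electromagnetic field in the presence of a dielectric body of arbitrary shape. In both problems every $B_k$ with integer $k\ge1$ is shown to be of at least third order in the contrast, and the third-order term of $B_2$ is given explicitly. For an isorefractive body all these coefficients vanish exactly.

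## I. INTRODUCTION

The one-loop divergences of a field theory are determined by the coefficients in the expansion

$$K(t)\sim(4\pi t)^{-d/2}\sum_{k=0,1/2,1,\dots}B_k\,t^{k},\qquad t\to+0,\tag{1.1}$$

of the integrated heat kernel [1]. For $d=3$ the logarithmic divergence of the Casimir energy is proportional to $B_2$. The coefficients are known for the usual boundary conditions [2] and for interfaces on which the metric is continuous [3]. Compound media belong to neither class, because the propagation speed jumps.

Pirozhenko, Nesterenko and Bordag [4] (see also [5]) derived integral equations for the scalar heat kernel in such media and found the asymptotics of the first three terms of the perturbation series. Successive terms contribute to the same powers of $t$, so a truncated series does not determine any surface coefficient. The leading one, $B_{1/2}$, amounts to the known ray-splitting correction to Weyl's law [6, 7].

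For the electromagnetic field, the coefficients have been calculated for a dielectric ball [8] and a circular cylinder [9]. In both cases $B_2$ vanishes through second order in the contrast, as summation of van der Waals forces also suggests [10]. The review [1] calls this property puzzling and notes how little is known for other shapes. We know of no later calculation for a general interface.

The purpose of this paper is to obtain the coefficients themselves, exactly in the material constants and for any smooth interface, for both fields. The tools are borrowed. Comparison with the Dirichlet problem through Dirichlet-to-Neumann operators comes from the theory of gluing and trace formulas [11–13], and was used in [14] to compute curvature terms in a homogeneous medium. Fixing universal constants by special cases is the method of [2].

The paper is organized as follows. In Sec. II the problem is reduced to the interface. In Sec. III the expansion (1.1) is established and the scalar coefficients are calculated. Section IV treats the dielectric body and Sec. V the limit of small contrast. The results are summarized in Sec. VI. The Appendix contains the electromagnetic mode determinants.

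## II. EQUATION ON THE INTERFACE

Let the space be $\mathbb R^d$, a flat torus, or a product of a Euclidean space and a flat torus, with $d=n+1\ge2$. A closed $C^\infty$ surface $S$ divides it into a compact region $D_+$ and a region $D_-$. The unit normal $\nu$ points into $D_-$. The second fundamental form $L$ is positive for a ball, and $h_j=\operatorname{tr}L^j$.

As in [4], the scalar operator is $A=-a_\pm^2\Delta$ in $D_\pm$, with

$$u_+=u_-,\qquad \lambda_+\partial_\nu u_+=\lambda_-\partial_\nu u_-\quad\text{on }S.\tag{2.1}$$

The constants $a_\pm$, $\lambda_\pm$ are arbitrary positive numbers. The operator is self-adjoint and nonnegative in $L^2$ with the weight $\lambda_\pm/a_\pm^2$.

To include the electromagnetic field, we allow $u$ to have several components and let $A$ be defined in this weighted space by a closed nonnegative form

$$Q(u,u)=\sum_\pm\lambda_\pm\Big(\int_{D_\pm}|\nabla u|^2\pm\int_S\bar u_\pm\cdot Tu_\pm\Big),\qquad u_\pm|_S=J_\pm f.\tag{2.2}$$

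Here $u$ is piecewise $H^1$ and $f$ is its boundary datum. The $J_\pm$ are positive matrices, and $T$ is a symmetric first-order operator on $S$. The scalar problem has $J_\pm=1$ and $T=0$.

Let $A_D$ be the operator with Dirichlet conditions on both sides of $S$. We write

$$K(t)=K_D(t)+\Theta(t),\qquad \Theta(t)=\operatorname{Tr}\big(e^{-tA}-e^{-tA_D}\big).$$

If $D_-$ is unbounded, its infinite volume term is dropped from $K_D$.

Take $|\arg p|\le3\pi/4$ and $|p|\ge1$. Let $P(p)f$ be the solution of $(p-a_\pm^2\Delta)u=0$ with datum $f$. Let $\Lambda_\pm(p)$ map $u_\pm|_S$ to $\pm\partial_\nu u_\pm|_S$ for such solutions. Put $Q_p(u,\psi)=Q(u,\psi)+p(u,\psi)$. For any $\psi$ with datum $g$, Green's formula gives

$$Q_p(Pf,\psi)=(Mf,g)_S,\qquad M(p)=\sum_\pm\lambda_\pm J_\pm(\Lambda_\pm\pm T)J_\pm.\tag{2.3}$$

We use the following standard facts [11, 15, 16]. The $\Lambda_\pm$ are classical pseudodifferential operators of order one with the parameter $p$, and each derivative $\partial_p$ lowers the order by two. Their principal symbols are

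$$\kappa_\pm=\sqrt{s+p/a_\pm^2},\qquad s=|\xi|^2.$$

Their full symbols are local. They follow recursively from the Riccati equation

$$\partial_rY+Y^2+h_1(r)Y=-\Delta_{S_r}+p/a_\pm^2,\qquad\Lambda_\pm=\pm Y,\tag{2.4}$$

on the surfaces $S_r$ parallel to $S$.

Since $\operatorname{Re}\kappa_\pm>0$, the scalar principal symbol $\lambda_+\kappa_++\lambda_-\kappa_-$ never vanishes. Thus $M$ is elliptic with parameter. For the electromagnetic field this is checked in Sec. IV. The operator $M(p)$ has index zero and is invertible, because a null vector would give $A$ the eigenvalue $-p$.

Now write $(A+p)^{-1}F=(A_D+p)^{-1}F+Pf$ and test this equation with $P(\bar p)g$. The Dirichlet term drops out by (2.3). What remains is one equation on $S$, namely $Mf=\tilde PF$ with $\tilde P=P(\bar p)^*$. Hence

$$(A+p)^{-1}-(A_D+p)^{-1}=PM^{-1}\tilde P.\tag{2.5}$$

The definition of $P$ and Eq. (2.3) also give

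$$\partial_pP=-(A_D+p)^{-1}P,\qquad\partial_pM=\tilde PP.$$

Differentiate (2.5) $N-1$ times, with $2N>n$. At $p=1$ the operator $(\partial_p^iP)^*\partial_p^iP$ is a multiple of $\partial_p^{2i+1}M$, which has order $-4i-1$. For other $p$, $\partial_p^iP$ differs from its value at $p=1$ by the uniformly bounded factor $[(A_D+1)(A_D+p)^{-1}]^{i+1}$. The operator $\partial_p^jM^{-1}$ has order $-2j-1$.

The $k$th singular value of each term in the Leibniz formula is therefore $O(k^{-2N/n})$, uniformly in $p$. So each term is of trace class, and its factors may be permuted cyclically under the trace. We obtain

$$(N-1)!\operatorname{Tr}\big[(A+p)^{-N}-(A_D+p)^{-N}\big]=\operatorname{Tr}_S(-\partial_p)^{N-1}\big(M^{-1}\partial_pM\big).\tag{2.6}$$

The left-hand side is the Laplace transform of $t^{N-1}\Theta(t)$. The right-hand side will be abbreviated as $-(-\partial_p)^N\ln\det M$.

## III. ASYMPTOTIC EXPANSION OF THE HEAT KERNEL

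### A. General form of the coefficients

The operator on the right of (2.6) has order $-2N$ in the calculus with parameter. Its trace therefore has a complete expansion in the powers $p^{(n-j)/2-N}$, $j\ge0$, uniformly in the sector [16]. We invert the Laplace transform along the boundary of the region $|\arg p|\le3\pi/4$, $|p|\ge1/t$. This gives an expansion of $\Theta$ in the powers $t^{(j-n)/2}$ and proves (1.1), with no logarithmic terms.

The parametrix and its remainders depend smoothly on the material constants. The large-$p$ expansion may thus be differentiated with respect to them.

Near any of its points, represent $S$ as a graph over the tangent plane. By (2.4), the density of the $j$th term is a polynomial in the Taylor coefficients of this graph, and it is invariant under $O(n)$. By Weyl's theorem on invariants it is a combination of complete contractions of the tensors $\nabla^iL$. Scaling fixes its weight to be $j$, where $\nabla^iL$ has weight $i+1$. The same holds for $K_D$. Consequently

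$$B_{(j+1)/2}=\int_Se_j\,dS,\qquad e_j(-L)=(-1)^je_j(L),\tag{3.1}$$

where the coefficients of $e_j$ depend only on $n$ and the material constants. The parity rule holds because a complete contraction contains an even number of derivatives.

For $j\le3$ the only terms with derivatives are contractions of $\nabla\nabla L$, and these integrate to zero. So $e_j$ may be taken to be a symmetric polynomial of degree $j$ in the principal curvatures.

Such a polynomial is fixed by its values on the surfaces $S^m\times\mathbb T^{n-m}$, $1\le m\le n$, where $S^m$ is the unit sphere and all $h_j=m$. Indeed, for $1\le j\le3$ there is at most one monomial symmetric function of degree $j$ involving a given number of variables, so the resulting linear system is triangular.

The Dirichlet part of $e_j$ is $[a_+^{j-n}+(-1)^ja_-^{j-n}]\,\delta_j$, where [2]

$$\delta_0=-\frac{\sqrt\pi}2,\quad\delta_1=\frac{h_1}3,\quad\delta_2=-\frac{\sqrt\pi}{192}(7h_1^2-10h_2),\quad\delta_3=\frac{5h_1^3-33h_1h_2+40h_3}{945}.\tag{3.2}$$

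### B. Calculation of the coefficients

On $S^m\times\mathbb T^{n-m}$ the modes are labelled by $y=l(l+m-1)$ and by the momentum $\zeta$ along the torus, and $s=y+\zeta^2$. Equation (2.4) becomes

$$Y'+Y^2+\frac mrY=\kappa^2,\qquad\kappa^2=\frac y{r^2}+\zeta^2+\frac p{a^2}.$$

We substitute $Y\sim\kappa+\sum_{j\ge1}c_j(\tau)\,r^{-j}\kappa^{1-j}$ with $\tau=y/(r\kappa)^2$. Since $r\kappa'=-\tau\kappa$ and $r\tau'=-2\tau(1-\tau)$, the recursion is

$$2c_{j+1}=2\tau(1-\tau)c_j'-[m-j+(j-1)\tau]c_j-\sum_{i=1}^jc_ic_{j+1-i}.$$

Its first terms are

$$c_1=\frac{\tau-m}2,\qquad c_2=\frac{m^2-2m+6\tau-5\tau^2}8,\qquad c_3=\frac{(1-\tau)(m^2-2m+12\tau-15\tau^2)}8.\tag{3.3}$$

This is the Debye expansion, and its remainder at $r=1$ is uniformly $O(\kappa^{-3})$. The interior solution has $\kappa=\kappa_+$ and the exterior one has $\kappa=-\kappa_-$. In the ratio $M/(\lambda_+\kappa_++\lambda_-\kappa_-)$ each power $\kappa^{-j}$ of (3.3) is therefore replaced by

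$$u_j(s,p)=\frac{\lambda_+\kappa_+^{-j}-\lambda_-(-\kappa_-)^{-j}}{\lambda_+\kappa_++\lambda_-\kappa_-}.\tag{3.4}$$

The sum over modes is given by the Weyl expansion, that is, by the Euler–Maclaurin formula in $l$ and Poisson summation in $\zeta$. For a summable homogeneous symbol $F$,

$$\sum_{\rm modes}F=\frac{|S|}{(2\pi)^n}\int d^n\xi\,\Big(F-\frac{m(m-1)}6\,\partial_yF\Big).\tag{3.5}$$

The omitted terms are of relative order $p^{-2}$. In the integral, $y$ is the squared length of the first $m$ components of $\xi$.

We expand $\ln M$ and include the correction in (3.5). The terms of orders $j=0,1,2,3$ are

$$\ln(\lambda_+\kappa_++\lambda_-\kappa_-),\qquad g_1,\qquad g_2-\tfrac12g_1^2,\qquad g_3-g_1g_2+\tfrac13g_1^3,\tag{3.6}$$

with

$$\begin{aligned}
g_1&=\tfrac12(yu_2-mu_0),\\
g_2&=\tfrac1{24}(m^2-4m)u_1+\tfrac18(6yu_3-5y^2u_5),\\
g_3&=\tfrac1{24}(m^2-4m)(u_2-yu_4)+\tfrac18(12yu_4-27y^2u_6+15y^3u_8).
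\end{aligned}\tag{3.7}$$

Averaging over the directions of $\xi$ replaces $y^k$ by $m(m+2)\cdots(m+2k-2)\,s_k$, where

$$s_k=\frac{s^k}{n(n+2)\cdots(n+2k-2)}.$$

The invariants are then restored as in Sec. III A. At second order $m^2,m$ become $h_1^2,h_2$. At third order $m^3,m^2,m$ become $h_1^3,h_1h_2,h_3$. The four terms (3.6) turn into

$$\begin{aligned}
\Phi_0={}&\ln(\lambda_+\kappa_++\lambda_-\kappa_-),\qquad\qquad\Phi_1=\tfrac12h_1(s_1u_2-u_0),\\[2pt]
\Phi_2={}&\tfrac1{24}(h_1^2-4h_2)u_1+\tfrac34h_2s_1u_3-\tfrac18(h_1^2+2h_2)s_2(5u_5+u_2^2)+\tfrac18h_1^2u_0(2s_1u_2-u_0),\\[2pt]
\Phi_3={}&\tfrac1{48}(h_1^3+6h_1h_2+8h_3)\,s_3(90u_8+15u_2u_5+2u_2^3)\\
&-\tfrac1{16}(h_1^3+2h_1h_2)\,s_2u_0(5u_5+2u_2^2)-\tfrac38(h_1h_2+2h_3)\,s_2(9u_6+u_2u_3)\\
&-\tfrac1{48}(h_1^3-4h_1h_2)\big[s_1(2u_4+u_1u_2)-u_0u_1\big]+\tfrac1{24}h_1^3u_0^2(3s_1u_2-u_0)\\
&+\tfrac1{24}h_1h_2(u_2+9s_1u_0u_3)+\tfrac16h_3(9s_1u_4-u_2).
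\end{aligned}\tag{3.8}$$

Comparing powers of $p$ in (2.6), we arrive at the main scalar result. *For every smooth interface, every $d\ge2$ and all positive $a_\pm$, $\lambda_\pm$,*

$$B_{(j+1)/2}=\int_SdS\,\Big\{\big[a_+^{j-n}+(-1)^ja_-^{j-n}\big]\delta_j+I_j[\Phi_j]\Big\},\qquad j=0,1,2,3,\tag{3.9}$$

*where*

$$I_j[\Phi]=-\frac{2\sqrt\pi}{\Gamma(\frac n2)\,\Gamma(N+\frac{j-n}2)}\int_0^\infty ds\,s^{n/2-1}(-\partial_p)^N\Phi\,\Big|_{p=1}.\tag{3.10}$$

By homogeneity, any integer $N\ge0$ with $2N+j>n$ gives the same value. The volume coefficient is $B_0=\sum_\pm a_\pm^{-d}|D_\pm|$.

As a check, let $a_\pm=1$ and $\gamma=(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)$. Then $I_j[s_k\kappa^{-j-2k}]=-2^{1-k}\sqrt\pi/\Gamma(k+j/2)$ for $j\ge1$. We find $B_{1/2}=B_1=0$ and

$$B_{3/2}=\frac{\sqrt\pi\,\gamma^2}{32}\int_S(h_1^2+2h_2),\qquad B_2=\frac{2\gamma^3}{315}\int_S(5h_1^3+9h_1h_2-2h_3).$$

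These vanish for a homogeneous medium. At $\gamma=1$ they reproduce the coefficients of [2] for Neumann conditions inside and Dirichlet conditions outside.

### C. Three dimensions

For $n=2$, Euler's relation for homogeneous functions reduces (3.10) to

$$I_0=2\sqrt\pi\,\partial_p\Phi(1,0),\quad I_1=\text{f.p.}\!\int_0^\infty\!\Phi(s,1)\,ds,\quad I_2=-2\sqrt\pi\,\Phi(1,0),\quad I_3=-2\!\int_0^\infty\!\Phi(s,1)\,ds.\tag{3.11}$$

Here f.p. means that the term proportional to the square root of the upper limit is dropped. At $(s,p)=(1,0)$ we have $u_j=\gamma$ for even $j$ and $u_j=1$ for odd $j$. Therefore

$$B_{1/2}=\frac{\sqrt\pi}2\,\gamma\Big(\frac1{a_+^2}-\frac1{a_-^2}\Big)|S|,\qquad B_{3/2}=\frac{\sqrt\pi}{32}\,\gamma^2\int_S(h_1^2+2h_2)\,dS.\tag{3.12}$$

The constant term of the heat trace is thus independent of $a_\pm$.

In terms of the principal curvatures, $h_1^2+2h_2=2h_1^2+(k_1-k_2)^2$. Willmore's inequality $\int_Sh_1^2\ge16\pi$ [17] then gives $B_{3/2}\ge\pi^{3/2}\gamma^2$. For $\gamma\ne0$ equality holds only for a round sphere. If $\gamma\ne0$ is known, the heat trace therefore decides whether the inclusion is a ball.

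The remaining integrals are elementary. Put

$$k_0=\frac12\Big(\frac1{a_+}+\frac1{a_-}\Big),\qquad b=\frac{a_--a_+}{a_-+a_+}.$$

The substitution

$$\kappa_\pm=\frac{k_0(1\pm bx^2)}x,\qquad s=\frac{k_0^2(1-x^2)(1-b^2x^2)}{x^2},\qquad0<x\le1,$$

makes every integrand a rational function of $x$. In particular, with $v=bx^2$,

$$I_1[\Phi_1]=k_0h_1\,\text{f.p.}\!\int_0^1\frac{dx}{x^2(1+\gamma v)}\Big[\frac{(1-v/b)(1-bv)(\gamma+\gamma v^2-2v)}{2(1-v^2)}-\gamma(1-v^2)\Big].$$

Partial fractions give $B_1=k_0\,\beta(\gamma,b)\int_Sh_1\,dS$, where

$$\begin{aligned}
\beta={}&\frac\gamma2+\frac{7b}6+\frac{(1-b)^2(1-\gamma)}{2(1+\gamma)}\,\phi(-b)-\frac{(1+b)^2(1+\gamma)}{2(1-\gamma)}\,\phi(b)\\
&+\Big[\frac{(\gamma+b)(1+\gamma b)(3+\gamma^2)}{2(1-\gamma^2)}-b(1-\gamma^2)\Big]\phi(\gamma b),
\end{aligned}\tag{3.13}$$

and $\phi(z)=\int_0^1dx/(1+zx^2)$. We leave $B_2$ in its shorter integral form,

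$$B_2=\int_SdS\,\Big[(a_+-a_-)\delta_3-2\int_0^\infty\Phi_3(s,1)\,ds\Big].\tag{3.14}$$

## IV. DIELECTRIC BODY

Let $d=3$. The media have positive constant permittivities $\varepsilon_\pm$ and permeabilities $\mu_\pm$, and $a_\pm^{-2}=\varepsilon_\pm\mu_\pm$. In $L^2$ with the weight $\varepsilon$, define the operator $A_v$ by the form

$$Q(E,E)=\int\big(\mu^{-1}|\operatorname{curl}E|^2+\varepsilon^{-2}\mu^{-1}|\operatorname{div}\varepsilon E|^2\big).$$

Its domain consists of the piecewise $H^1$ fields for which $E_t$ and $\varepsilon E_\nu$ are continuous across $S$ [18].

On fields with $\operatorname{div}\varepsilon E=0$, $A_v$ is the Maxwell operator $\varepsilon^{-1}\operatorname{curl}\mu^{-1}\operatorname{curl}$. On the orthogonal complement, which is spanned by gradients, $A_v\nabla\varphi=\nabla A_s\varphi$. Here $A_s$ is the scalar operator (2.1) with $\lambda_\pm=\varepsilon_\pm$. The electromagnetic heat trace is therefore

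$$K^{\rm em}=K_v-K_s.$$

On a torus it equals the sum of $e^{-t\omega^2}$ over the nonzero frequencies, plus 2 from the static modes.

Integration by parts brings $Q$ to the form (2.2), with

$$\lambda_\pm=\mu_\pm^{-1},\qquad J_\pm=\operatorname{diag}(1,1,\varepsilon_\pm^{-1}),\qquad T(E_t,E_\nu)=(LE_t-\nabla_SE_\nu,\ \operatorname{div}_SE_t+h_1E_\nu).$$

The determinant of the principal symbol of $M$ is

$$\Big(\sum_\pm\frac{\kappa_\pm}{\mu_\pm}\Big)\Big[\sum_\pm\frac{\kappa_\pm}{\mu_\pm}\sum_\pm\frac{\kappa_\pm}{\mu_\pm\varepsilon_\pm^2}-s(a_+^2-a_-^2)^2\Big]=a_+^2a_-^2\sum_\pm\frac{\kappa_\pm}{\mu_\pm}\,\sum_\pm\frac{\kappa_\pm}{\varepsilon_\pm}\,\sum_\pm\varepsilon_\pm\kappa_\pm.$$

It never vanishes, so Secs. II and III A apply. The coefficients up to $B_2$ are thus fixed by the ball and the cylinder.

Let the labels $e$ and $m$ refer to the scalar problems with $\lambda_\pm=1/\varepsilon_\pm$ and $\lambda_\pm=1/\mu_\pm$, and put $\chi=\gamma_e+\gamma_m$. The Dirichlet part of $K^{\rm em}$ consists of two scalar copies. We therefore only need the difference between $K^{\rm em}$ and $K^e+K^m$.

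**Ball.** By Eq. (A.2), each of the two scalar problems is modified by $\Lambda_\pm\to\Lambda_\pm\pm1$. In (3.6), with $m=2$ and $y=s$, this means $g_1\to g_1+u_0$. There is also a term $-2\sqrt p\,(a_+^{-1}-a_-^{-1})$ in $\ln\det M$. The corrections are as follows.

- The density of $B_1$ gains $\text{f.p.}\int_0^\infty(u_0^e+u_0^m)\,ds-2(a_+^{-1}-a_-^{-1})$.
- The coefficient $B_{3/2}$ is unchanged, because at $p=0$ the replacement only reverses the sign of $g_1$.
- The density of $B_2$ gains

$$C_b=-\frac1{12}\sum_{e,m}\int_0^\infty ds\;u_0\big(4u_1-18su_3+15s^2u_5+6s^2u_2^2-12su_0u_2+8u_0^2\big).\tag{4.1}$$

**Cylinder.** By Eq. (A.3), apart from a term that affects only $B_1$, each mode acquires the extra contribution $\ln(1+Z)$, where

$$Z=\frac{(a_+^{-2}-a_-^{-2})\,\zeta^2\,(G_+-G_-)}{(\varepsilon_-\Lambda_++\varepsilon_+\Lambda_-)(\mu_-\Lambda_++\mu_+\Lambda_-)},\qquad G_\pm=\frac{\Lambda_\pm^2-y}{\kappa_\pm^2-y}.$$

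Equation (3.3) with $m=1$ gives

$$G=1-\frac1\kappa+\frac\tau{\kappa^2}-\frac{1-18\tau+25\tau^2}{8\kappa^3}+\dots$$

Introduce the notation

$$w_j=\kappa_+^{-j}-(-\kappa_-)^{-j},\qquad\Omega=\frac{(a_+^{-2}-a_-^{-2})\,\zeta^2}{(\varepsilon_-\kappa_++\varepsilon_+\kappa_-)(\mu_-\kappa_++\mu_+\kappa_-)},$$

$$U_1=g_1^e+g_1^m,\qquad U_2=g_2^e+g_2^m-U_1^2+g_1^eg_1^m,$$

with the $g_j$ taken from (3.7) at $m=1$. The successive orders of $Z$ are

$$\begin{aligned}
Z_1&=-\Omega w_1,\qquad Z_2=\Omega(yw_4+w_1U_1),\\
Z_3&=\Omega\big[-\tfrac18(w_3-18yw_5+25y^2w_7)-yw_4U_1+w_1U_2\big].
\end{aligned}\tag{4.2}$$

At $(s,p)=(1,0)$ we have $Z_1=\chi\zeta^2$ and $Z_2=\frac12\chi^2\zeta^4$. Hence $Z_2-\frac12Z_1^2=0$, and $B_{3/2}$ is again unchanged. The density of $B_2$ gains

$$C_c=-2\int_0^\infty ds\,\big\langle Z_3-Z_1Z_2+\tfrac13Z_1^3\big\rangle.\tag{4.3}$$

The brackets denote the average over $\theta$ with $y=s\cos^2\theta$ and $\zeta^2=s\sin^2\theta$. Both (4.1) and (4.3) are taken at $p=1$.

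The invariant $h_1(h_1^2-4\det L)$ equals 1 on the cylinder and 0 on the sphere. The invariant $\frac12h_1\det L$ takes the opposite values. Thus, *for a dielectric body of any smooth shape and any contrast,*

$$\begin{aligned}
B_k^{\rm em}&=B_k^e+B_k^m,\qquad k=0,\ \tfrac12,\ \tfrac32,\\
B_1^{\rm em}&=k_0\sum_{\gamma=\gamma_e,\gamma_m}\big[\beta(\gamma,b)+b(1-\gamma^2)\phi(\gamma b)-\gamma-2b\big]\int_Sh_1\,dS,\\
B_2^{\rm em}&=B_2^e+B_2^m+\int_Sh_1\big[C_c\,(h_1^2-4\det L)+\tfrac12C_b\det L\big]\,dS.
\end{aligned}\tag{4.4}$$

The integral for $B_1^{\rm em}$ was evaluated with the substitution of Sec. III C.

On the cylinder, $B_{1/2}^{\rm em}$ and $B_{3/2}^{\rm em}$ agree with [9]. In the perfectly reflecting limit $\gamma_e\to-1$, $\gamma_m\to1$ we have $C_c=0$ and $C_b=-\frac8{15}(a_+-a_-)$. For $a_+=1$ the interior densities of $B_1^{\rm em}$ and $B_2^{\rm em}$ become $-\frac43h_1$ and $\frac{16}{315}(2h_1^3-9h_1\det L)$. These are the known values for a conducting cavity [19].

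## V. DILUTE MEDIA

### A. Cancellations in all coefficients

Write $a_\pm^{-2}=\bar a^{-2}(1\pm\eta)$ and keep $\bar a$ fixed. The contrast is the pair $(\gamma,\eta)$ for the scalar field. For the electromagnetic field it is $(\gamma_e,\gamma_m)$, and $\eta=-\chi/(1+\gamma_e\gamma_m)$.

*For both fields and every smooth interface, each $B_k$ with integer $k\ge1$ is an odd function of the contrast and is of at least third order in it. Each $B_k$ with half-integer $k$ is even and of at least second order.*

By locality we may place $S$ in a large torus. Exchanging the labels $+$ and $-$ leaves the operator unchanged, but reverses both $L$ and the contrast. Equation (3.1) then gives the stated parities. At zero contrast there are no surface terms. It remains to exclude the linear term.

Consider the first variation of $\operatorname{Tr}(A+p)^{-N}$ at zero contrast, with $N$ large and only nonzero eigenvalues included. By the min-max principle, the relative change of every eigenvalue is bounded by a constant times the change in the material constants. The sum may therefore be differentiated term by term.

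In each eigenspace choose a basis of plane waves. The sum of the first-order shifts is a sum of integrals of the perturbed constants against $|u|^2$ and $|\nabla u|^2$, or against $|E|^2$ and $|\operatorname{curl}E|^2$. These densities are constant in space. The first variation is thus the same as for a homogeneous medium with volume-averaged constants. By Poisson summation its large-$p$ expansion contains only the volume term. Since the expansion may be differentiated (Sec. III A), no surface coefficient has a linear term. This proves the statement and explains the cancellations observed in [8, 9].

There is also an exact consequence. *If $\varepsilon_+\mu_+=\varepsilon_-\mu_-$, then $B_k^{\rm em}=0$ for every integer $k\ge1$ and every smooth shape.*

Indeed, the map $E\mapsto\mu^{-1}\operatorname{curl}E$ shows that the nonzero spectrum is invariant under $\varepsilon\leftrightarrow\mu$. In the present case $\gamma_m=-\gamma_e$, so this exchange reverses the contrast. An odd function invariant under it must vanish. For $k=2$ this extends to penetrable bodies the absence of a logarithmic divergence found for perfect conductors in [20].

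### B. The third-order term of $B_2$

Let $d=3$ and $\bar a=p=1$, and put $\kappa^2=1+s$ and $z=\eta/\kappa^2$. Through third order, Eq. (3.4) gives

$$\kappa^{j+1}u_j=\begin{cases}\gamma-\frac j2z-\frac12\gamma^2z+\frac{j^2+4j+1}8\gamma z^2-\frac{j(j^2+6j+11)}{48}z^3,&j\text{ even},\\[4pt]1-\frac{j+1}2\gamma z+\frac{(j+1)^2}8z^2,&j\text{ odd}.\end{cases}$$

Also $a_+-a_-=-\eta-\frac58\eta^3$ to this order. All the integrals have the form

$$\int_0^\infty s_k\,z^r\kappa^{-3-2k}\,ds=2\eta^r\,\frac{(2r-1)!!}{(2r+2k+1)!!}.$$

The linear terms in (3.14) and (4.1) cancel, as they must. The cubic terms have the following coefficients.

| | $\gamma^3$ | $\gamma^2\eta$ | $\gamma\eta^2$ | $\eta^3$ |
|---|---|---|---|---|
| scalar density, cylinder | $8/105$ | $0$ | $-4/385$ | $-2/1001$ |
| scalar density, ball | $16/35$ | $16/105$ | $32/1155$ | $4/1001$ |
| each summand of $C_b$ | $-8/15$ | $-4/35$ | $-4/105$ | $0$ |

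The first two rows give the scalar result for any shape, with an error of fifth order:

$$B_2\simeq\bar a\int_Sh_1\Big[\Big(\frac{8\gamma^3}{105}-\frac{4\gamma\eta^2}{385}-\frac{2\eta^3}{1001}\Big)h_1^2+\Big(\frac{8\gamma^2(\eta-\gamma)}{105}+\frac{64\gamma\eta^2}{1155}+\frac{10\eta^3}{1001}\Big)\det L\Big]dS.\tag{5.1}$$

For $C_c$ we expand (4.2), suppressing the powers of $\kappa$ that are fixed by homogeneity. To the order needed,

$$Z_1=\chi\zeta^2,\qquad Z_2=-\tfrac12\chi\zeta^2[\chi(y-1)-6zy],\qquad Z_3=-\tfrac12\chi\zeta^2W,$$

$$\begin{aligned}W={}&-\tfrac14(3-30y+35y^2)+\tfrac12(\gamma_e\gamma_m-\chi^2)(y-1)^2\\&+\tfrac18\chi z(5-82y+93y^2)-\tfrac1{32}z^2(35-918y+2211y^2).\end{aligned}$$

The averages are $\langle y^i\zeta^{2k}\rangle=(2i-1)!!\,(2k-1)!!\,s_{i+k}$. The first and last terms of $W$ integrate to zero. The three terms of (4.3) contribute, in order,

$$\tfrac8{35}\chi(\gamma_e\gamma_m-\chi^2)-\tfrac4{105}\chi^2\eta,\qquad\tfrac{12}{35}\chi^3+\tfrac4{105}\chi^2\eta,\qquad-\tfrac4{21}\chi^3.$$

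Their sum is $C_c\simeq-\frac8{105}(\gamma_e^3+\gamma_m^3)$. Inserting these values in (4.4) and using $\chi\simeq-\eta$, we obtain

$$B_2^{\rm em}\simeq\bar a\,\eta\int_Sh_1\Big[\frac{4\eta^2}{5005}\big(8h_1^2+51\det L\big)-\frac{16}{105}\gamma_e\gamma_m\det L\Big]dS,\tag{5.2}$$

again with an error of fifth order. For a nonmagnetic body $\gamma_m=0$. If such a body is convex, the integral is positive. The logarithmic divergence is then always present at third order.

For a nonmagnetic ball of radius $R$, Eq. (5.2) gives

$$B_2^{\rm em}\simeq-\frac{2656\pi}{5005}\,\frac{(a_+-a_-)^3}{a_-^2R},$$

which is the value found in [8].

For a nonmagnetic cylinder it gives $-\frac{64\pi}{5005}(a_+-a_-)^3/(a_-^2R^2)$ per unit length. Reference [9] quotes $-9\pi/88$ in place of $-64\pi/5005$. That number is eight times ours to within 0.03%. The expansion behind it is not displayed in [9], and we have not located the origin of the factor.

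## VI. CONCLUSION

The trace formula (2.6) replaces the multiple scattering series for compound media by the symbol calculus of one operator on the interface. In this calculus each heat kernel coefficient is obtained in finitely many steps. Equations (3.9) and (4.4) give the coefficients up to $B_2$ for an arbitrary smooth interface and arbitrary contrast. In three dimensions these are all the coefficients that govern the divergences of the vacuum energy.

The good behaviour of dilute and isorefractive bodies is not special to the ball and the cylinder. It follows from locality and the symmetry between the two sides of the interface, together with electromagnetic duality in the isorefractive case. Edges and frequency dispersion lie outside the present treatment.

## APPENDIX: MODE DETERMINANTS FOR THE ELECTROMAGNETIC FIELD

In each mode the solutions of $(p-a_\pm^2\Delta)E=0$ on one side are spanned by $\nabla\varphi$, $\mathbf M$ and $\mathbf N=\operatorname{curl}\mathbf M$. Here $\varphi$ is the scalar solution, with radial factor normalized by $\varphi(1)=1$ and $\varphi'(1)=Y=\pm\Lambda_\pm$. We take $\mathbf M=\operatorname{curl}(\mathbf x\varphi)$ for the ball and $\mathbf M=\operatorname{curl}(\mathbf e_3\varphi)$ for the cylinder.

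Square brackets denote jumps across $S$, and $q_\pm^2=\zeta^2+p/a_\pm^2$, with $\zeta=0$ for the ball. The sign $\doteq$ means equality up to factors independent of $p$.

The six matching conditions require continuity of $E_t$, $\varepsilon E_\nu$, $\mu^{-1}(\operatorname{curl}E)_t$ and $a^2\operatorname{div}E$. By Schur's formula, $\det M_v$ is the determinant of this $6\times6$ system divided by the two $3\times3$ determinants of boundary values.

On $\mathbf M$ and $\mathbf N$, the surface curl of $\mu^{-1}(\operatorname{curl}E)_t$ equals $-p\varepsilon E_\nu$. A row operation therefore removes these fields from the condition on $\varepsilon E_\nu$, and the system becomes block triangular. The gradient block consists of $p[\varphi]$ and $[\varepsilon\partial_\nu\varphi]$, with determinant $\doteq pM_s$. The other block is the usual $4\times4$ Maxwell system.

**Ball.** Let $l\ge1$. The field $\mathbf M$ is tangential and decouples. The tangential and normal amplitudes are $(1,Y)$ for $\nabla\varphi$ and $(1+Y,y)$ for $\mathbf N$. Their determinant is $y-Y(1+Y)=-q^2G$, where

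$$G_+=\frac{I_{l-1/2}\,I_{l+3/2}}{I_{l+1/2}^2}(q_+),$$

and $G_-$ is the same expression in the functions $K(q_-)$. The Maxwell block gives $p\hat M^e\hat M^m$, with $\hat M=\sum_\pm\lambda_\pm(\Lambda_\pm\pm1)$. For $l=0$ only the gradient exists. Hence

$$\frac{\det M_v}{M_s}\doteq\frac{\hat M^e\hat M^m}{G_+G_-}\quad(l\ge1),\qquad\frac{\det M_v}{M_s}\doteq\frac p{\Lambda_+\Lambda_-}\quad(l=0).\tag{A.1}$$

Let $\ell_l$ stand for $\ln I_{l+1/2}(q_+)$ or $\ln K_{l+1/2}(q_-)$. The sum over $l$ telescopes:

$$\sum_{l=1}^{l_0}(2l+1)\ln G=3\ell_0-\ell_1+(2l_0+1)\ell_{l_0+1}-(2l_0+3)\ell_{l_0}.$$

In the last two terms the parts $\pm(l+\frac12)\ln q$ cancel. After $N\ge2$ differentiations in $p$, the rest is $O(l_0^{2-2N})$ and disappears in the limit.

For $l=0$ we have $\Lambda=q\,e^{\ell_1-\ell_0}$, and $\hat M^e\hat M^m\doteq p$ up to exponentially small terms. To that accuracy, and under $\partial_p^N$,

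$$\ln\det M_v-\ln\det M_s=\sum_{l\ge0}(2l+1)\ln(\hat M^e\hat M^m)-2(q_+-q_-).\tag{A.2}$$

**Cylinder.** Now $l\in\mathbb Z$ and $y=l^2$. The radial, azimuthal and axial components are

$$\nabla\varphi=(Y,\,il,\,i\zeta),\qquad\mathbf M=(il,\,-Y,\,0),\qquad\mathbf N=(i\zeta Y,\,-l\zeta,\,-q^2).$$

Their determinant is $\doteq p(Y^2-l^2)=pq^2G$. Using $\operatorname{curl}\mathbf N=-pa^{-2}\mathbf M$, we find that the Maxwell block has determinant $\doteq pq_+^2q_-^2\,\mathcal E$, where

$$\begin{aligned}
\mathcal E&=q_+^2q_-^2\Big(\Big[\frac{\mu Y}{q^2}\Big]\Big[\frac{\varepsilon Y}{q^2}\Big]+\frac{l^2\zeta^2}p\Big[\frac1{q^2}\Big]^2\Big)\\
&=(\varepsilon_-\Lambda_++\varepsilon_+\Lambda_-)(\mu_-\Lambda_++\mu_+\Lambda_-)+(a_+^{-2}-a_-^{-2})\,\zeta^2(G_+-G_-).
\end{aligned}$$

Thus $\det M_v/M_s\doteq M^eM^m(1+Z)/(G_+G_-)$.

Here $G_+=I_{l-1}I_{l+1}/I_l^2$, and $G_-$ is the same expression in $K_l$. The product of $G_+G_-$ over $|l|\le l_0$ telescopes to

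$$\frac{q_+^2}{q_-^2}\left(\frac{\Lambda_-^{(l_0)}+l_0}{\Lambda_+^{(l_0+1)}+l_0+1}\right)^2.$$

The $N$th derivative of the logarithm of the last factor is $O\big((l_0^2+\zeta^2)^{-N}\big)$, so its sum over $\zeta$ tends to zero. Under $\partial_p^N$ we therefore have

$$\ln\det M_v-\ln\det M_s=\sum_{l,\zeta}\ln\big[M^eM^m(1+Z)\big]-\sum_\zeta\ln\frac{q_+^2}{q_-^2}.\tag{A.3}$$

By Poisson summation the last term is a multiple of $\sqrt p$ up to exponentially small corrections. It contributes only to $B_1$.
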